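\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\lowww}{\mathrm{low}_3}
\newcommand{\highh}{\mathrm{high}_2}

\begin{document}

\title{Ahmad Pairs via Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ravishankar proved that a $\Sigma^0_2$ enumeration degree is the left half of an Ahmad pair exactly when it is $\lowww$ and join irreducible, and that every right half is $\highh$. We give a short proof of both theorems and of their extensions to Ahmad $n$-pairs. The stage-by-stage constructions of the original proof are replaced by two explicitly defined sets, each obtained by padding columns up to the values of a fast growing function. Both jump bounds then come from one dominating function, and no hardness theorem for index sets is needed.
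\end{abstract}

\maketitle

\section{Introduction}
A c.e.\ Turing degree is determined by the c.e.\ degrees strictly below it, because of the Sacks splitting theorem. Splitting fails in the enumeration degrees of the $\Sigma^0_2$ sets, and it fails in the following strong form.

\begin{defn}
A pair $(A,B)$ of $\Sigma^0_2$ sets is an \emph{Ahmad pair} if every $Z<_e A$ is enumeration reducible to $B$, but $A$ is not. A set $A$ is \emph{join irreducible} if it is not c.e.\ and $Y\oplus Z<_e A$ whenever $Y,Z<_e A$.
\end{defn}

Ahmad constructed such a pair and proved that the two halves can never be interchanged; see \cite{AL}. These pairs are an obstacle to extending embeddings of finite partial orders \cite{LSS}, and so they matter for the decision problem for the $\forall\exists$-theory of the structure. Goh, Lempp, Ng and Soskova \cite{GLNS} proved by a priority argument that no set is both a left half and a right half. Ravishankar \cite{R} explained this by placing the two halves in disjoint jump classes. The main theorem of \cite{R} describes the left halves.

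\begin{thm}[Ravishankar]\label{thm:left}
A $\Sigma^0_2$ set $A$ is the left half of an Ahmad pair if and only if it is $\lowww$ and join irreducible.
\end{thm}

Its companion concerns the right halves.

\begin{thm}[Ravishankar]\label{thm:right}
The right half of an Ahmad pair is $\highh$.
\end{thm}

Both results are extended in \cite{R} to allow several right halves.

\begin{defn}
Let $n\geq 1$. A tuple $(A,B_0,\dots,B_{n-1})$ of $\Sigma^0_2$ sets is an \emph{Ahmad $n$-pair} if every $Z<_e A$ is reducible to some $B_j$, while $A$ is reducible to none. Here $B_j$ is \emph{essential} if some $D<_e A$ is reducible to $B_j$ and to no $B_k$ with $k\neq j$. A set $A$ is \emph{$n$-join irreducible} if it is not c.e.\ and any list of $n+1$ sets strictly below $A$ has two entries whose join is strictly below $A$.
\end{defn}

\begin{thm}[Ravishankar]\label{thm:nleft}
A $\Sigma^0_2$ set $A$ is the left half of an Ahmad $n$-pair if and only if it is $\lowww$ and $n$-join irreducible.
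\end{thm}

\begin{thm}[Ravishankar]\label{thm:nright}
Every essential right half of an Ahmad $n$-pair is $\highh$.
\end{thm}

We give a simpler proof of these four theorems. The only earlier proof we know is the one in \cite{R}. There, Theorem~\ref{thm:left} rests on two constructions of enumeration operators \cite[Lemmas 3.8 and 4.1]{R}, each with infinitely many requirements, lengths of agreement and an inductive verification. The first is combined with a normal form for the triple skip of $A$ to show that $\{e:\Gamma_e(A)<_e A\}$ is $1$-equivalent to that skip. The results on right halves use, in addition, the Gutteridge operator or a third construction \cite[Lemmas 5.2 and 5.3]{R}.

Two observations let us dispense with all of this. First, to keep $A$ from being reducible to a set, we pad the columns of that set, and too much padding does no harm. So we never have to approximate the right amount. The jump computes it outright, and any upper bound will serve (Lemma~\ref{lem:pad}). Second, a right half limits how long a segment of $A$ can be copied into a column of a set strictly below $A$. This gives one function that dominates every function computable from the jump of $A$ (Theorem~\ref{thm:dom}), and the easy direction of Martin's domination theorem \cite{M} turns this into the jump bounds.

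Several ingredients are not new. From \cite{R} we keep the idea of copying segments of $A$ into columns, the comparison with a set whose later columns are full, the plan of first listing the sets below $A$ (Lemma~\ref{lem:list}) and then bounding them, and the decomposition into ideals used for $n$-pairs. Lemma~\ref{lem:pad} is a form of the thickness lemma, and its proof is a monotone version of the coinfinite extension method of Kleene, Post and Spector; see \cite{S} for both. Filling initial segments of columns goes back to Gutteridge \cite{Gu}, and good approximations come from the density proofs of Cooper \cite{C} and of Lachlan and Shore \cite{LS}. Domination has been used before to study high $\Sigma^0_2$ enumeration degrees \cite{Mc,SS}. We do not revisit the construction of $n$-join irreducible sets in \cite[Section 6]{R}, on which the four theorems do not depend.

\section{Preliminaries}
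Let $(\Gamma_e)_{e\in\omega}$ list the enumeration operators. Thus $x\in\Gamma_e(X)$ if the c.e.\ set $\Gamma_e$ contains an axiom $\langle x,F\rangle$ with $F$ a finite subset of $X$, and $Y\leq_e X$ if $Y=\Gamma_e(X)$ for some $e$. These operators are monotone in $X$. We identify $\omega$ with $\omega\times\omega$ and write $X^{[i]}=\{x:\langle i,x\rangle\in X\}$ for column $i$ of $X$. Intervals are intervals of natural numbers, and functions are total. A function $h$ \emph{majorizes} $p$ if $h(n)\geq p(n)$ for all $n$, and \emph{dominates} $p$ if this holds for all but finitely many $n$.

\emph{Primes always denote Turing jumps.} The $\Sigma^0_2$ sets are the sets c.e.\ in $\emptyset'$, and also the sets enumeration reducible to $\overline{\emptyset'}$. Put
\[
K_X=\{\langle e,x\rangle : x\in\Gamma_e(X)\}.
\]
Then $K_X\equiv_e X$, and any sequence of sets uniformly enumeration reducible to $X$ is uniformly computable from $K_X$. If $X$ is $\Sigma^0_2$ then so is $K_X$, and $\emptyset'\leq_T K_X\leq_T\emptyset''$.

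The map $\iota(Y)=Y\oplus\overline Y$ embeds the Turing degrees into the enumeration degrees. The enumeration jump is $J(X)=\iota(K_X)$, and $J(\iota(Y))\equiv_e\iota(Y')$ \cite{C,Mc}. A $\Sigma^0_2$ set $X$ is $\lowww$ if $J^3(X)\leq_e J^3(\emptyset)$, and $\highh$ if $J^3(\emptyset)\leq_e J^2(X)$. Since $K_\emptyset\equiv_T\emptyset'$, these definitions read
\begin{equation}\label{eq:jumps}
\begin{aligned}
X\text{ is }\lowww&\iff (K_X)''\leq_T\emptyset''',\\
X\text{ is }\highh&\iff (K_X)'\geq_T\emptyset'''.
\end{aligned}
\end{equation}

We need two standard lemmas and include their proofs.

\begin{lem}[Martin \cite{M}]\label{lem:martin}
If $P\leq_T Q$ and some $h\leq_T Q$ dominates every $P$-computable function, then $P''\leq_T Q'$.
\end{lem}
\begin{proof}
The set of $e$ for which the Turing functional $\Phi_e^P$ is total has the degree of $P''$ and is $\Pi^0_2(Q)$. It is also $\Sigma^0_2(Q)$, since $\Phi_e^P$ is total exactly when there is a $c$ such that, for all $n$, $\Phi_e^P(n)$ halts within $h(n)+c$ steps.
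\end{proof}

\begin{lem}[Good approximations \cite{C,LS}]\label{lem:good}
For every $\Sigma^0_2$ set $L$ there is a computable sequence of finite sets $L_s$ such that each element of $L$ lies in almost all $L_s$, and $L_s\subseteq L$ for infinitely many $s$.
\end{lem}
\begin{proof}
Write $L=\Gamma(\overline{\emptyset'})$ and enumerate $\emptyset'$ without repetition as $k_0,k_1,\dots$. Let $N_s=[0,k_s]\setminus\{k_0,\dots,k_s\}$. Each finite subset of $\overline{\emptyset'}$ is contained in almost all $N_s$. Also $N_s\subseteq\overline{\emptyset'}$ for the infinitely many $s$ such that $k_t>k_s$ for all $t>s$. Obtain $L_s$ by applying to $N_s$ the axioms of $\Gamma$ enumerated in $s$ steps.
\end{proof}

\section{Domination and the Left Half}
Our sets will be defined from functions that can be enumerated from below.

\begin{defn}
An \emph{$X$-scale} is an increasing function $f$ such that $f(n)>n$ for all $n$ and $\{\langle n,y\rangle:y\leq f(n)\}\leq_e X$.
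\end{defn}

Every $X$-scale is computable from $K_X$. If $f$ and $g$ are $X$-scales then so is $g\circ f$, because $y\leq g(f(n))$ exactly when $y\leq g(m)$ for some $m\leq f(n)$. Likewise, the iterates of an $X$-scale $f$ satisfy
\begin{equation}\label{eq:iterate}
\{\langle i,y\rangle:y\leq f^i(0)\}\leq_e X,
\end{equation}
because $y\leq f^i(0)$ exactly when there are $y_0=0,y_1,\dots,y_i=y$ with $y_{j+1}\leq f(y_j)$ for all $j<i$.

The next lemma is our only use of good approximations.

\begin{lem}\label{lem:scale}
If $X$ is $\Sigma^0_2$, then every $K_X$-computable function is majorized by an $X$-scale.
\end{lem}
\begin{proof}
Let $p=\Phi^{K_X}$. Take $(L_s)$ from Lemma~\ref{lem:good} for $L=K_X$, and put
\[
f(n)=n+1+\max\{\Phi^{L_s}(m) : m\leq n,\ L_s\subseteq K_X,\ \Phi^{L_s}(m)\text{ halts}\}.
\]
Along the infinitely many $s$ with $L_s\subseteq K_X$, the sets $L_s$ converge pointwise to $K_X$. Hence, for each $m$, we have $\Phi^{L_s}(m)=p(m)$ for almost all such $s$. So the maximum exists and is at least $p(n)$. Clearly $f$ is increasing and $f(n)>n$. The relation $y\leq f(n)$ is witnessed by a halting computation and an inclusion $L_s\subseteq K_X$, so it is enumeration reducible to $K_X\equiv_e X$.
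\end{proof}

Both directions of Theorem~\ref{thm:left} use the following lemma.

\begin{lem}[Padding]\label{lem:pad}
Let $X$ be $\Sigma^0_2$, let $A,C\leq_e X$, and suppose that $A\not\leq_e C^{[0]}\oplus\dots\oplus C^{[e]}$ for every $e$. There is an $X$-scale $f$ with the following property. If $Z\supseteq C$ and there are numbers $b_0<b_1<\cdots$ with
\begin{equation}\label{eq:pad}
Z^{[i]}\setminus C^{[i]}\subseteq[0,b_i]\quad\text{and}\quad[0,f(b_i)]\subseteq Z^{[i+1]}\qquad\text{for all }i,
\end{equation}
then $A\not\leq_e Z$.
\end{lem}
\begin{proof}
For $e\in\omega$ and a finite set $E$, let
\[
Y_{e,E}=C\cup E\cup\{\langle j,y\rangle:j>e\}.
\]
This set is enumeration reducible to $C^{[0]}\oplus\dots\oplus C^{[e]}$, so $\Gamma_e(Y_{e,E})\neq A$. The sets $A$, $Y_{e,E}$ and $\Gamma_e(Y_{e,E})$ are uniformly computable from $K_X$. Using $K_X$, find the least $x$ on which $\Gamma_e(Y_{e,E})$ and $A$ differ. If $x\in\Gamma_e(Y_{e,E})$, find a finite $F_{e,E}\subseteq Y_{e,E}$ with $\langle x,F_{e,E}\rangle\in\Gamma_e$. Otherwise let $F_{e,E}=\emptyset$. In both cases monotonicity preserves the difference at $x$:
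\begin{equation}\label{eq:between}
F_{e,E}\subseteq Z\subseteq Y_{e,E}\implies\Gamma_e(Z)\neq A.
\end{equation}
By Lemma~\ref{lem:scale}, there is an $X$-scale $f$ such that $F_{e,E}\subseteq\omega\times[0,f(n)]$ for each of the finitely many pairs $(e,E)$ with $e\leq n$ and $E\subseteq[0,n]\times[0,n]$.

Suppose that $Z\supseteq C$ satisfies \eqref{eq:pad}, and fix $e$. Let $E$ be the part of $Z\setminus C$ in columns $0,\dots,e$. Then $e\leq b_e$ and $E\subseteq[0,b_e]\times[0,b_e]$, so $F_{e,E}\subseteq\omega\times[0,f(b_e)]$. The sets $Z$ and $Y_{e,E}$ agree on columns $0,\dots,e$. Every later column of $Y_{e,E}$ is $\omega$, and every later column of $Z$ contains $[0,f(b_e)]$. Thus $F_{e,E}\subseteq Z\subseteq Y_{e,E}$, and $\Gamma_e(Z)\neq A$ by \eqref{eq:between}.
\end{proof}

We come to the main step. An Ahmad pair $(A,B)$ satisfies the hypotheses below with $D=\emptyset$ and $U_e=\Gamma_e(B)$, and only this case is needed for Theorems \ref{thm:left} and~\ref{thm:right}.

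\begin{thm}\label{thm:dom}
Let $A$ and $B$ be $\Sigma^0_2$ and let $D<_e A$. Let $(U_e)_{e\in\omega}$ be uniformly enumeration reducible to $B$. Suppose that $A\not\leq_e U_e$ for all $e$, and that every $Z$ with $D\leq_e Z<_e A$ equals some $U_e$. Then:
\begin{enumerate}
\item a single function computable from $K_A\oplus K_B$ dominates all $K_A$-computable functions;
\item each $K_A$-computable function is majorized by some $K_B$-computable function;
\item $A$ is $\lowww$.
\end{enumerate}
\end{thm}
\begin{proof}
We first fix two functions. Let $f$ be the $A$-scale given by Lemma~\ref{lem:pad} for $X=A$ and $C=\{0\}\times D$. Let $d(n)$ be the least $m$ such that, for all $e,i\leq n$, the sets $U_e^{[i]}$ and $A$ differ somewhere in $(n,m]$. Such an $m$ exists because $A\not\leq_e U_e$, so no column of $U_e$ is a finite variant of $A$. The function $d$ is nondecreasing and computable from $K_A\oplus K_B$.

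By Lemma~\ref{lem:scale}, in (1) and (2) it is enough to bound an arbitrary $A$-scale $g$. Define $b_0<a_0<b_1<a_1<\cdots$ by
\[
b_0=0,\qquad a_i=f(b_i),\qquad b_{i+1}=g(a_i),
\]
and define $Z$ by
\begin{equation}\label{eq:Z}
Z^{[0]}=D,\qquad Z^{[i+1]}=[0,a_i]\cup\bigl(A\cap[0,b_{i+1}]\bigr).
\end{equation}
By \eqref{eq:iterate} for $g\circ f$, the relation $y\leq b_i$ is enumeration reducible to $A$. So is the relation $x\leq a_i$, which says that $x\leq f(y)$ for some $y\leq b_i$. Hence $D\leq_e Z\leq_e A$. Since $Z$ satisfies \eqref{eq:pad}, we have $A\not\leq_e Z$. Therefore $Z=U_e$ for some $e$.

(1) Let $i\geq e$. Then $e$ and $i+1$ are at most $a_i$, while $U_e^{[i+1]}$ agrees with $A$ on $(a_i,g(a_i)]$. By the definition of $d$,
\[
g(a_i)<d(a_i).
\]
Given $n\geq a_e$, choose $i\geq e$ with $a_i\leq n<a_{i+1}$. Using the last inequality at $i+1$ and then at $i$, we get
\[
g(n)<g(a_{i+1})<d(a_{i+1})=d(f(g(a_i)))\leq d(f(d(a_i)))\leq d(f(d(n))).
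\]
So $g$ is dominated by $d\circ f\circ d$, which is computable from $K_A\oplus K_B$ and does not depend on $g$.

(2) Since $Z\leq_e B$, the oracle $K_B$ computes from $i$ the least number missing from the finite set $Z^{[i+2]}$. This number exceeds $a_{i+1}$, and $a_{i+1}>g(a_i)>g(i)$.

(3) By (1) and Lemma~\ref{lem:martin}, $(K_A)''\leq_T(K_A\oplus K_B)'\leq_T\emptyset'''$. Now apply \eqref{eq:jumps}.
\end{proof}

\section{Join Irreducibility and Finding a Right Half}
Fix a $\Sigma^0_2$ set $A$. For $D<_e A$, let
\[
\mathcal I_D=\{Z:D\oplus Z<_e A\},\qquad I_D=\{e:\Gamma_e(A)\in\mathcal I_D\}.
\]
In particular, $\mathcal I_\emptyset$ consists of the sets strictly below $A$. We list $\mathcal I_D$ as in \cite[Theorem 3.10]{R} and then pad the list.

\begin{lem}\label{lem:list}
If $A$ is $\lowww$, then $I_D$ is $\Sigma^0_4$. If $I_D$ is $\Sigma^0_4$, then there is a $\Sigma^0_2$ set $C$ whose columns are exactly the members of $\mathcal I_D$.
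\end{lem}
\begin{proof}
We have $e\in I_D$ exactly when for every $j$ there is an $x$ on which $A$ and $\Gamma_j(D\oplus\Gamma_e(A))$ differ. So $I_D$ is $\Pi^0_2(K_A)$. If $A$ is $\lowww$, then $I_D\leq_T(K_A)''\leq_T\emptyset'''$, and $I_D$ is $\Sigma^0_4$.

Now write $e\in I_D\iff\exists k\,\forall m\,R(e,k,m)$, where $R$ is $\Sigma^0_2$, and let
\[
C^{[\langle e,k\rangle]}=\{x\in\Gamma_e(A):\forall m\leq x\ R(e,k,m)\}.
\]
The set $C$ is $\Sigma^0_2$. If $\forall m\,R(e,k,m)$, then $e\in I_D$ and this column is $\Gamma_e(A)$. Every member of $\mathcal I_D$ arises in this way. All other columns are finite, so they also belong to $\mathcal I_D$.
\end{proof}

\begin{thm}\label{thm:bound}
If $A$ is $\lowww$ and $\mathcal I_D$ is closed under $\oplus$, then there is a $\Sigma^0_2$ set $B$ such that $A\not\leq_e B$ and $Z\leq_e B$ for all $Z\in\mathcal I_D$.
\end{thm}
\begin{proof}
Take $C$ from Lemma~\ref{lem:list}. Any finite join of its columns lies in $\mathcal I_D$, so Lemma~\ref{lem:pad} applies with $X=A\oplus C$. With $f$ the resulting $X$-scale, put
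\begin{equation}\label{eq:B}
B^{[i]}=C^{[i]}\cup[0,f^i(0)].
\end{equation}
By \eqref{eq:iterate} we have $B\leq_e X$, so $B$ is $\Sigma^0_2$. Each member of $\mathcal I_D$ is a finite variant of a column of $B$, and so is reducible to $B$. Finally, $B$ satisfies \eqref{eq:pad} with $b_i=f^i(0)$, so $A\not\leq_e B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:left}]
If $A$ is $\lowww$ and join irreducible, Theorem~\ref{thm:bound} with $D=\emptyset$ provides a right half. Conversely, let $(A,B)$ be an Ahmad pair. Then $A$ is not c.e., as $A\not\leq_e B$. If $Y,Z<_e A$, then $Y\oplus Z\leq_e B$ and hence $Y\oplus Z<_e A$. So $A$ is join irreducible, and it is $\lowww$ by Theorem~\ref{thm:dom}.
\end{proof}

For $n$-pairs we add the combinatorial argument of \cite[Lemma 4.5]{R}.

\begin{proof}[Proof of Theorem~\ref{thm:nleft}]
Let $(A,B_0,\dots,B_{n-1})$ be an Ahmad $n$-pair. Then $A$ is not c.e. Among any $n+1$ sets strictly below $A$, two are reducible to the same $B_j$, and their join is strictly below $A$. Theorem~\ref{thm:dom}, with $D=\emptyset$, $B=\bigoplus_{j<n}B_j$ and $U_{ne+j}=\Gamma_e(B_j)$, shows that $A$ is $\lowww$.

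Conversely, let $A$ be $\lowww$ and $n$-join irreducible. Choose a longest list $D_0,\dots,D_{m-1}<_e A$ with $D_j\oplus D_k\equiv_e A$ whenever $j\neq k$. Then $1\leq m\leq n$. Every $Z<_e A$ lies in some $\mathcal I_{D_j}$, since otherwise it could be added to the list. Each $\mathcal I_{D_j}$ is closed under $\oplus$: if it contained $Y$ and $Z$ but not $Y\oplus Z$, then replacing $D_j$ by the two sets $D_j\oplus Y$ and $D_j\oplus Z$ would lengthen the list. For $j<m$, let $B_j$ be the bound for $\mathcal I_{D_j}$ given by Theorem~\ref{thm:bound}. For $m\leq j<n$, let $B_j=\emptyset$.
\end{proof}

We also recover the description in \cite[Theorem 3.10]{R} of the sets that have an \emph{Ahmad sequence}, which is the name used there for the list in (1) below.

\begin{cor}
For a $\Sigma^0_2$ set $A$ that is not c.e., the following are equivalent:
\begin{enumerate}
\item the sets $Z<_e A$ are exactly the columns of some $\Sigma^0_2$ set $C$;
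\item $\{e:\Gamma_e(A)<_e A\}$ is $\Sigma^0_4$;
\item $A$ is $\lowww$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $D=\emptyset$. Lemma~\ref{lem:list} gives $(3)\Rightarrow(2)\Rightarrow(1)$. Theorem~\ref{thm:dom}, with $B=C$ and $U_e=C^{[e]}$, gives $(1)\Rightarrow(3)$.
\end{proof}

\section{The Jump of the Right Half}
It remains to see that $K_B$ alone computes the dominating function. The inequality $K_A\leq_T K_B$ needed for this is known: it follows from the jump inversion theorem of Griffiths \cite{Gr}, or from \cite[Lemma 5.3]{R}. Here we read it off from the set \eqref{eq:Z}, through part (2) of Theorem~\ref{thm:dom}.

\begin{thm}\label{thm:high}
Under the hypotheses of Theorem~\ref{thm:dom}, $K_A\leq_T K_B$ and $B$ is $\highh$.
\end{thm}
\begin{proof}
Fix a $\emptyset'$-computable enumeration of the $\Sigma^0_2$ set $K_A$. Let $p(n)$ be the first stage by which all of $K_A\cap[0,n]$ has appeared. Then $p\leq_T K_A$, since $\emptyset'\leq_T K_A$. By Theorem~\ref{thm:dom}(2), some $q\leq_T K_B$ majorizes $p$. A number $n$ belongs to $K_A$ exactly when it appears by stage $q(n)$, so $K_A\leq_T q\oplus\emptyset'\leq_T K_B$. Theorem~\ref{thm:dom}(1) and Lemma~\ref{lem:martin} now give
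\[
\emptyset'''\leq_T(K_A)''\leq_T(K_B)',
\]
and $B$ is $\highh$ by \eqref{eq:jumps}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:right} and \ref{thm:nright}]
For an Ahmad pair $(A,B)$, apply Theorem~\ref{thm:high} with $D=\emptyset$ and $U_e=\Gamma_e(B)$. For an Ahmad $n$-pair, let $D$ witness that $B_j$ is essential. Any $Z$ with $D\leq_e Z<_e A$ is reducible to some $B_k$, and the choice of $D$ forces $k=j$. So Theorem~\ref{thm:high} applies with $B=B_j$ and $U_e=\Gamma_e(B_j)$.
\end{proof}

By \eqref{eq:jumps}, no $\Sigma^0_2$ set is both $\lowww$ and $\highh$. So, as in \cite{R}, the theorem of Goh, Lempp, Ng and Soskova follows, now without any priority construction.

\begin{cor}[\cite{GLNS}]
No set is both the right half of one Ahmad pair and the left half of another.
\end{cor}

\end{document}
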